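\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bU}{\overline{U}}
\newcommand{\tg}{\widetilde{g}}

\begin{document}

\title{\textsc{High-frequency limit laws for arbitrary transformations of
Gaussian fields with algebraic spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an isotropic Gaussian field on a torus, a sphere or any compact
symmetric space of dimension $n$, whose power spectrum is regularly varying of
index $-\alpha$, $n<\alpha<n+2$. We find all the high-frequency limit laws of
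the Fourier coefficients of $F(T)$, for every square-integrable $F$. They are
Gaussian mixtures, whose variance is an integral of the local time of $T$. We
deduce a necessary and sufficient condition for the central limit theorem, in
terms of the Hermite coefficients of $F$. On spheres, the same condition is
necessary and sufficient for the consistency of the empirical power spectrum.
It fails for all non-linear polynomials and for excursion sets, but it holds
for $|T|$ and for Weierstrass functions of $T$.

\textbf{AMS classification --} Primary 60G60; Secondary 60F05, 60B15, 60J55

\textbf{Running Title --} \textsc{limit laws for subordinated fields}
\end{abstract}

\section{Introduction}

Let $X$ be a torus, a sphere or, more generally, a compact symmetric space of
dimension $n$, and let $T=\{T(x):x\in X\}$ be a centered isotropic Gaussian
field with unit variance. Denote by $\gamma$ the standard Gaussian measure on
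$\R$, as well as its density. Given $F\in L^{2}(\gamma)$ and a normalized real
harmonic $\varphi$ attached to an irreducible representation $\pi$, set
\begin{equation}
\widetilde a_{\varphi}(F)\triangleq\int_X F(T(x))\varphi(x)\,dx,\qquad
\sigma_\pi^2(F)\triangleq\E\left[\widetilde a_\varphi(F)^2\right].
\label{coef}
\end{equation}
We ask when the \textit{high-frequency central limit theorem} (CLT)
\begin{equation}
Z_\varphi(F)\triangleq\frac{\widetilde a_\varphi(F)}{\sigma_\pi(F)}
\overset{law}{\longrightarrow}N\sim\mathcal N(0,1)  \label{CLT}
\end{equation}
holds as the frequency $\lambda_\pi$ diverges, and what replaces it when it
fails.

The question was raised by Marinucci and Peccati \cite{MP08} on Abelian groups.
They answered it when $F$ is a Hermite polynomial of degree $m\geq2$, in terms
of the convolution powers $\widehat C_{\pi,m}$ of the power spectrum
$\{C_\pi\}$. In their examples, the CLT holds under exponential decay and fails
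under algebraic decay. They studied the sphere in \cite{MP10}, where the case
of a general $F\in L^2(\gamma)$ is Problem (P-III). The route proposed in these
papers for a general $F$ is to prove a CLT for each term of its Hermite
expansion. This gives nothing for algebraic spectra, where the non-linear terms
are not asymptotically Gaussian. A further obstacle is that, for an irregular
$F$, the variance of (\ref{coef}) is carried by Wiener chaoses whose order
diverges with the frequency.

We solve the problem for \textit{every} $F\in L^{2}(\gamma)$, when $C_\pi$ is
regularly varying of index $-\alpha$ with $n<\alpha<n+2$. Up to its endpoints,
this is the whole range of power laws for which $T$ has finite variance and is
not differentiable. Write $F=\sum f_mh_m$ in the orthonormal Hermite basis. The
answer depends on a single function, which we call the \textit{profile} of $F$:
\begin{equation}
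\Phi_{\pi,F}\triangleq\frac1{\sigma_\pi(F)}\sum_{m\geq1}
f_m\,\widehat C_{\pi,m}^{1/2}\,h_{m-1}.  \label{profile}
\end{equation}
We prove that, uniformly in $F$ and $\varphi$, the law of $Z_\varphi(F)$ is
asymptotically that of
\[
\left(\int_X\Phi_{\pi,F}(T(x))^2\varphi(x)^2dx\right)^{1/2}N,
\qquad N\text{ independent of }T,
\]
and that \textit{(\ref{CLT}) holds if, and only if, $\Phi_{\pi,F}(u)^2du$
converges vaguely to Lebesgue measure}. The resulting picture is quite
different from the polynomial one. For instance, $|T|$ satisfies the CLT,
although none of its Hermite components does. Under exponential decay, on the
other hand, $|T|$ does not satisfy it.

\bigskip

Power laws are the standard spectral assumption for spherical fields (see e.g.
\cite{LMX}), and they arise in models of the Cosmic Microwave Background. In
Cosmology only one realization is observed, so that one also needs to know
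whether the empirical power spectrum is consistent. This property is called
\textit{high-frequency ergodicity} in \cite{MPerg}. It is conjectured there to
be equivalent to (\ref{CLT}) for Hermite transformations, and probably in
greater generality. For our spectra we prove the equivalence for every
$F\in L^2(\gamma)$. When consistency fails, we identify the random limits of
the empirical spectrum.

\bigskip

Gaussian mixtures directed by a local time are known for additive functionals
$\int f(\lambda B_s)ds$ of a fractional Brownian motion, with a fixed
integrable $f$ (see \cite{HNX}, \cite{JNNP} and the references therein). For
Fourier coefficients of non-polynomial transformations, the closest results
that we know concern real and imaginary exponentials of log-correlated fields
\cite{GV,BRV}. Our proof reveals $T$ scale by scale and studies the bracket of
the resulting continuous martingale. This strategy is borrowed from Lacoin
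\cite{La}, and a related one appears in \cite{JNNP}. The main work is to obtain
a law of large numbers for the bracket that is uniform over all
$F\in L^2(\gamma)$. It rests on estimates of $\widehat C_{\pi,m}$ that are
uniform in $m$, and on the fact that a Hermite multiplier varying slowly in
$\sqrt m$ almost commutes with multiplication by smooth functions.

\bigskip

Section 2 fixes the setting and Section 3 contains the statements. Sections 4
and 5 provide the tools and the estimates on $\widehat C_{\pi,m}$. The main
limit theorem is proved in Section 6. Section 7 deals with ergodicity and joint
convergence, and Section 8 with explicit classes of transformations. In Section
9 we return to the torus and the sphere, and we show that the restriction on
$\alpha$ cannot be dropped.

\section{General setting}

Throughout, $X$ is a compact connected Riemannian manifold of dimension
$n\geq1$, with distance $d$ and volume measure $dx$ of mass one. A compact Lie
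group $G$ acts transitively on $X$ by isometries, and we assume that
$L^2(X)=\bigoplus_\pi V_\pi$ is a sum of pairwise non-equivalent irreducible
representations. Tori, spheres and all compact symmetric spaces are of this
kind. Let $\pi_0$ be the trivial representation. Let $\mathcal H_\pi$ be the
space of real functions in $V_\pi+\overline{V_\pi}$, $d_\pi$ its dimension, and
$\lambda_\pi^2$ the eigenvalue of $-\Delta$ on it. A \textit{harmonic} is a
unit vector $\varphi\in\mathcal H_\pi$ with $\pi\neq\pi_0$.

By a \textit{kernel} we mean a continuous, real, symmetric and $G$-invariant
function $k$ on $X\times X$. By Schur's lemma, there are real numbers $[k]_\pi$
such that
\begin{equation}
\int_Xk(x,y)\varphi(y)dy=[k]_\pi\varphi(x)\quad(\varphi\in\mathcal H_\pi),
\qquad|[k]_\pi|\leq\|k\|_1\triangleq\int_X|k(x,y)|dy.  \label{schur}
\end{equation}
We write $k\preceq k'$ if $[k]_\pi\leq[k']_\pi$ for all $\pi$, that is, if
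$k'-k$ is positive definite. Pointwise multiplication by a positive definite
kernel preserves this order.

The covariance $\rho$ of $T$ is a kernel with $\rho(x,x)=1$. We set
$C_\pi\triangleq[\rho]_\pi$ and $\widehat C_{\pi,m}\triangleq[\rho^m]_\pi$. On
a torus, $\widehat C_{\cdot,m}$ is the $m$th convolution power of the spectrum,
as in \cite{MP08}.

\bigskip

\textbf{Assumption I --} One has $C_\pi>0$ for every $\pi$, and
$C_\pi\sim\lambda_\pi^{-\alpha}\ell(\lambda_\pi)$ as $\lambda_\pi\to\infty$,
where $\ell$ is slowly varying and $\alpha=n+2H$ with $0<H<1$.

\bigskip

This assumption is in force unless otherwise stated. It implies that $T$ has a
continuous version (see Section 4), which we always use.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\gamma)$. The orthonormal Hermite polynomials satisfy
\begin{equation}
h_m'=\sqrt m\,h_{m-1},\qquad uh_m(u)=\sqrt{m+1}\,h_{m+1}(u)+\sqrt m\,h_{m-1}(u).
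\label{herm}
\end{equation}
For a non-constant $F=\sum f_mh_m\in L^2(\gamma)$, one has
$\sigma_\pi^2(F)=\sum_{m\geq1}f_m^2\widehat C_{\pi,m}>0$. Hence
$\|\Phi_{\pi,F}\|=1$. The \textit{normalized empirical power spectrum} of
$F(T)$ is
\[
S_\pi(F)\triangleq\frac1{d_\pi}\sum_{j=1}^{d_\pi}Z_{\varphi_j}(F)^2,
\]
where $\{\varphi_j\}$ is any orthonormal basis of $\mathcal H_\pi$.

Let $\mathcal P$ be the weakly compact set of the probability measures $\nu$ on
$X$ such that $\nu(B)\leq C_Xr$ for every open ball $B$ of radius $r>0$. We
choose $C_X$ so large that $\mathcal P$ contains $dx$, and $\varphi^2dx$ for
every harmonic $\varphi$. This is possible because a normalized eigenfunction
of frequency $\lambda$ on a compact manifold satisfies
$\int_B\varphi^2\leq Cr$ for $r\geq\lambda^{-1}$, and
$\varphi^2\leq C\lambda^{n-1}$ (see \cite[(1.11) and (1.4)]{So}; the case $n=1$
is trivial). The next lemma, proved in Section 4, defines the random variances
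of our limits.

\begin{lemma}
\label{L:loc}Let $Q_l$, $l\geq1$, be bounded in $L^1_{loc}(\R)$, with
$Q_l(u)du\to\mu$ vaguely, and let $\nu_l\in\mathcal P$ converge weakly to $\nu$.
\begin{enumerate}
\item The integrals $\int_XQ_l(T(x))\nu_l(dx)$ converge in probability to a
finite random variable $L(\mu,\nu)$, which depends only on $\mu$ and $\nu$. If
the $Q_l$ vanish outside a common compact set, they converge in
$L^2(\mathbb P)$.
\item If $\mu\geq0$, then $L(\mu,\nu)=1$ a.s. if, and only if, $\mu$ is
Lebesgue measure.
\end{enumerate}
\end{lemma}

Thus $L(Q\,du,\nu)=\int Q(T)d\nu$, while $L(\delta_u,\nu)$ is the \textit{local
time} of $T$ at level $u$ with respect to $\nu$. One may read $L(\mu,\nu)$ as
$\int L(\delta_u,\nu)\mu(du)$.

\section{Necessary and sufficient conditions for general transformations
(statements)}

In the next two theorems, $(\pi,F,\varphi)$ stands for a sequence
$(\pi_l,F_l,\varphi_l)$ such that $\lambda_{\pi_l}\to\infty$,
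$F_l\in L^2(\gamma)$ is non-constant, and $\varphi_l\in\mathcal H_{\pi_l}$ is a
harmonic. In particular, \textit{$F$ may depend on the frequency in an arbitrary
way}. We say that $Z_l\to Z$ \textit{stably} if
$\E[Ye^{i\zeta Z_l}]\to\E[Ye^{i\zeta Z}]$ for every $\zeta\in\R$ and every
bounded $\sigma(T)$-measurable $Y$.

\begin{theorem}
\label{T:main}Suppose that $\Phi_{\pi,F}(u)^2du\to\mu$ vaguely.

(\textbf{A}) If $\varphi^2dx\to\nu$ weakly, then
\[
Z_\varphi(F)\longrightarrow\sqrt{L(\mu,\nu)}\;N\quad\text{stably},
\]
where $N\sim\mathcal N(0,1)$ is independent of $T$.

(\textbf{B}) If $d_\pi\to\infty$, then $S_\pi(F)\to L(\mu,dx)$ in probability.
\end{theorem}

Since $\Phi_{\pi,F}$ and $\varphi$ are unit vectors, every sequence has a
subsequence along which $\mu$ and $\nu$ exist. Theorem \ref{T:main} therefore
describes all limit points.

\begin{theorem}
\label{T:iff}The following conditions are equivalent:
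\begin{enumerate}
\item the CLT (\ref{CLT}) holds for one sequence of harmonics
$\varphi\in\mathcal H_\pi$;
\item for every $p\geq1$ and all sequences of harmonics
$\varphi^1,\dots,\varphi^p\in\mathcal H_\pi$ whose Gram matrices converge to
some $\Sigma$, the vector $(Z_{\varphi^j}(F))_{j\leq p}$ converges stably to a
$\mathcal N_p(0,\Sigma)$ vector independent of $T$;
\item for every bounded interval $J\subset\R$,
\begin{equation}
\frac{\int_J\big(\sum_{m\geq1}f_m\widehat C_{\pi,m}^{1/2}h_{m-1}(u)\big)^2du}
{\sum_{m\geq1}f_m^2\widehat C_{\pi,m}}\longrightarrow|J|.  \label{crit}
\end{equation}
\end{enumerate}
If $d_\pi\to\infty$, they are also equivalent to
\begin{enumerate}
\item[4.] $S_\pi(F)\to1$ in probability.
\end{enumerate}
\end{theorem}

\textbf{Remark --} Since $S_\pi(F)\geq0$ has mean one, Condition 4 is the same
as convergence in $L^1(\mathbb P)$. The definition of ergodicity in
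\cite{MPerg} uses $L^2(\mathbb P)$, which requires moments that a general
$F\in L^2(\gamma)$ need not have.

\begin{corollary}
\label{C:ex}Let $F\in L^2(\gamma)$ be fixed and non-constant, and let
$\lambda_\pi\to\infty$.
\begin{enumerate}
\item If $F$ is absolutely continuous and $F'\in L^2(\gamma)$, then
$\sigma_\pi^2(F)\sim\|F'\|^2C_\pi$ and $\mu=\|F'\|^{-2}F'(u)^2du$. The CLT
holds if, and only if, $|F'|$ is a.e. constant.
\item Let $F=F_0+\sum_{j=1}^pJ_j\mathbf 1_{(u_j,\infty)}$, where $F_0$ is
constant or as in Point 1, $p\geq1$, the $u_j$ are distinct and $J_j\neq0$.
Then $\mu=\sum_jJ_j^2\delta_{u_j}\big/\sum_jJ_j^2\gamma(u_j)$, and the CLT
fails.
\item Let $F(u)=\sum_{k\geq1}A_k\cos(\xi_ku+\tau_k)$, where
$1\leq\xi_1<\xi_2<\cdots$, $\xi_{k+1}-\xi_k\to\infty$, $\sum|A_k|<\infty$ and
$\sum A_k^2\xi_k^2=\infty$. Then the CLT holds.
\end{enumerate}
\end{corollary}

Point 3 covers the Weierstrass functions $\sum2^{-sk}\cos(2^ku)$, $0<s\leq1$,
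and Riemann's function $\sum k^{-2}\sin(k^2u)$. Any $\mu$ in Theorem
\ref{T:main} satisfies $\int\gamma(u)\mu(du)\leq1$. There is no other
constraint, even for a fixed $F$.

\begin{corollary}
\label{C:gen}For every $F$ in a dense $G_\delta$ subset of $L^2(\gamma)$, each
measure $\mu\geq0$ with $\int\gamma\,d\mu\leq1$ is the vague limit of
$\Phi_{\pi,F}^2du$ along some sequence with $\lambda_\pi\to\infty$.
\end{corollary}

\section{Ancillary results}

The constants implicit in $\lesssim$ and $\asymp$ may depend on $X$, on the
spectrum, on orders of differentiation and on fixed cut-off functions. They
never depend on $\pi$, $m$, $t$, $F$ or $\varphi$. Further dependences are
shown by a subscript.

\bigskip

\textit{Decomposition into scales --} Fix $0<H_-<H<H_+<1$ with $H_+<2H_-$. By
Karamata's representation theorem \cite[Theorem 1.3.1]{BGT}, there is a
continuous function $\omega$ on $(0,\infty)$, equivalent at $0$ to a positive
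multiple of $t^H\ell(t^{-1/2})$, such that $\omega(1)=1$ and
\begin{equation}
(s/t)^{H_-}\leq\omega(s)/\omega(t)\leq(s/t)^{H_+},\qquad0<t\leq s.
\label{potter}
\end{equation}
Put $\theta(t)=t^{n/2}\omega(t)$. By dominated convergence,
$\int_0^\infty e^{-t\Lambda}\theta(t)\frac{dt}t\sim\Gamma(\alpha/2)\theta(1/\Lambda)$
as $\Lambda\to\infty$. Hence
\[
C_\pi=w_\pi\int_0^\infty e^{-t(1+\lambda_\pi^2)}\theta(t)\frac{dt}t,
\qquad w_\pi>0,\quad w_\pi\to w\in(0,\infty).
\]
Let $q_t$ be the kernel with $[q_t]_\pi=w_\pi e^{-t(1+\lambda_\pi^2)}$, and set
\[
\rho_t\triangleq\int_t^\infty q_s\,\theta(s)\frac{ds}s,\qquad
v_t\triangleq\rho_t(x,x),\qquad r_t\triangleq\rho_t/v_t.
\]
Then $\rho_0=\rho$, $|\rho-\rho_t|\leq1-v_t$, and $0<v_1\leq v_t<1$ for
$0<t\leq1$. If $p_t$ denotes the kernel of $e^{t\Delta}$, then
$cp_t\preceq q_t\preceq Cp_t$ for $t\leq1$. We use two standard facts
\cite[Chapter 2]{BGV}, where $d=d(x,y)$. First, for $t\leq1$,
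\begin{equation}
|\nabla_x^i\nabla_y^jp_t(x,y)|\lesssim t^{-(n+i+j)/2}e^{-cd^2/t}.  \label{heat}
\end{equation}
Second, $p_t(x,y)\sim c_Xt^{-n/2}e^{-d^2/4t}$ as $t\to0$, uniformly for bounded
$d/\sqrt t$.

\begin{lemma}
\label{L:cov}Let $0<t\leq1$, $d=d(x,y)$ and $D=1+d/\sqrt t$.
\begin{enumerate}
\item One has $1-v_t\asymp\omega(t)$, $\ 1-\rho_t\lesssim\omega(t)D^2$, and
$|\nabla_x^j\rho_t|\lesssim t^{-j/2}\omega(t)D$ for $j\geq1$.
\item There is $R_0$ such that $1-r_t^2\gtrsim d^{2H_+}$ whenever
$d\geq R_0\sqrt t$; this also holds for $t=0$. For every $R\geq1$ and $t$ small
enough, $1-r_t^2\asymp_R\omega(t)$ whenever $\sqrt t/R\leq d\leq R\sqrt t$.
\item As $t\to0$, $\sup|\nabla_x\rho_t|=o(\sqrt{\omega(t)/t})$ and, for every
$\eta>0$, $\sup_{d\geq\eta}|\nabla_x\nabla_y\rho_t|=o(\omega(t)/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A kernel $k$ with $|[k]_\pi|\leq Ae^{-s\lambda_\pi^2}$ factors as
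$e^{s\Delta/2}We^{s\Delta/2}$, where the operator $W$ has norm at most $A$. By
(\ref{heat}) and the Cauchy--Schwarz inequality,
\begin{equation}
|\nabla_x^i\nabla_y^jk|\lesssim A\min(s,1)^{-(n+i+j)/2}.  \label{mult}
\end{equation}
This applies to $q_s$ with $A=Ce^{-s}$.

1. One has $1-v_t\asymp\int_0^t\omega(s)\frac{ds}s\asymp\omega(t)$. For
$j\geq1$, (\ref{mult}) gives
\begin{equation}
|\nabla_x^j\rho_t|\lesssim1+\int_t^1\omega(s)s^{-j/2}\frac{ds}s.  \label{der}
\end{equation}
For $j\geq2$ this is $\lesssim t^{-j/2}\omega(t)$, by (\ref{potter}). Since
$\nabla_x\rho_t$ vanishes at $x=y$, the case $j=2$ yields
$|\nabla_x\rho_t|\lesssim d\,\omega(t)/t$ and
$v_t-\rho_t\lesssim d^2\omega(t)/t$.

2. The kernel $\rho_t-[\rho_t]_{\pi_0}$ is positive definite, so that
$1+r_t\geq2[\rho_1]_{\pi_0}>0$. The quantity $k(x,x)-k(x,y)$ is monotone for
$\preceq$, whence
\[
v_t-\rho_t(x,y)\gtrsim\int_t^1\big(p_s(x,x)-p_s(x,y)\big)\theta(s)\frac{ds}s.
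\]
For $R_0$ large and $s\in[d^2/R_0^2,2d^2/R_0^2]$, one has
$p_s(x,x)-p_s(x,y)\gtrsim s^{-n/2}$. This gives the lower bound
$\omega(d^2/R_0^2)\gtrsim d^{2H_+}$. For the second claim, integrate over
$[t,2t]$ and use the asymptotics of $p_s$; the upper bound comes from Point 1.

3. By (\ref{der}),
$|\nabla_x\rho_t|\lesssim(1+|\log t|)\max(1,t^{H_--1/2})$. This is
$o(t^{(H_+-1)/2})$, and $\omega(t)\geq t^{H_+}$. Next, for small $s$, the
numbers $w_\pi e^{-s}-w$ are arbitrarily small outside a finite set of $\pi$'s.
So (\ref{mult}) gives $|\nabla_x\nabla_y(q_s-wp_s)|=o(s^{-n/2-1})$. By
(\ref{heat}), the same bound holds for $p_s$ on $\{d\geq\eta\}$, and therefore
for $q_s$. Now integrate, using
$\int_t^1\omega(s)s^{-2}ds\lesssim\omega(t)/t\to\infty$.
\end{proof}

Point 1 with $t=\min(d^2,1)$ gives $1-\rho\lesssim d^{2H_-}$. Thus $T$ has a
continuous version, and $\E\|T\|_\infty<\infty$.

\bigskip

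\textit{Local times --} We use the classical second moment method for
occupation densities (see \cite{GH}). For $\nu,\nu'\in\mathcal P$, a dyadic
decomposition gives
\begin{equation}
\iint_{d(x,y)<\eta}d(x,y)^{-H_+}\nu(dx)\nu'(dy)\lesssim\eta^{1-H_+}.
\label{energy}
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:loc}]
For $x\neq y$, let $\gamma_{x,y}(u,u')$ be the density of $(T(x),T(y))$. By
Lemma \ref{L:cov}, it is jointly continuous off the diagonal and
$\lesssim d(x,y)^{-H_+}$. Let $\psi\in C_c(\R)$ and
$I_l=\int(\psi Q_l)(T)d\nu_l$. Then
\[
\E[I_lI_{l'}]=\int\gamma_{x,y}(u,u')\,(\psi Q_l)(u)\,(\psi Q_{l'})(u')\,
du\,du'\,\nu_l(dx)\,\nu_{l'}(dy).
\]
By (\ref{energy}), a continuous cut-off near the diagonal changes this integral
by a uniformly small amount. After the cut-off, the integral converges as
$l,l'\to\infty$, by weak convergence of the product measures. Hence $(I_l)$ is
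Cauchy in $L^2(\mathbb P)$. Interlacing two sequences shows that the limit
depends only on $\psi\mu$ and $\nu$. If $\psi=1$ on $[-K,K]$, then
$I_l=\int Q_l(T)d\nu_l$ on $\{\|T\|_\infty\leq K\}$. Point 1 follows.

Clearly $L(du,\nu)=1$. Conversely, let $a_0=\int T\,dx\sim\mathcal
N(0,C_{\pi_0})$, and let $\gamma_*$ be the $\mathcal N(0,1-C_{\pi_0})$ density.
Since $T-a_0$ is independent of $a_0$, one has
$\E[L(\psi\mu,\nu)\mid a_0]=((\psi\mu)*\gamma_*)(a_0)$. Let $\psi\uparrow1$. By
monotone convergence, $L(\mu,\nu)=1$ forces $\mu*\gamma_*=1$ a.e. Then $\mu$ is
tempered, and $(\mu-du)*\gamma_*=0$. The Fourier transform of $\gamma_*$ has no
zeros, so that $\mu=du$.
\end{proof}

\textit{Hermite multipliers --} Let $\beta=(\beta(m))_{m\geq0}$ be a bounded
sequence in a Hilbert space $\mathfrak H$. For $g=\sum g_mh_m$, set
\[
\beta\star g\triangleq\sum_mg_mh_m\,\beta(m)\in L^2(\gamma;\mathfrak H),\qquad
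\osc\beta\triangleq\sup_{|\sqrt m-\sqrt{m'}|\leq1}\|\beta(m)-\beta(m')\|_{\mathfrak H}.
\]

\begin{lemma}
\label{L:comm}For $\chi\in C_c^\infty(\R)$ and $g\in L^2(\gamma)$, one has
$\|\chi\,(\beta\star g)-\beta\star(\chi g)\|\leq C_\chi\,\osc\beta\,\|g\|$.
\end{lemma}

\begin{proof}
Put $\delta=\osc\beta$. Let $\widetilde\beta$ agree with $\beta$ at perfect
squares, and be affine in $\sqrt m$ between two consecutive squares. Then
\begin{equation}
\|\widetilde\beta(m)-\beta(m)\|_{\mathfrak H}\leq\delta,\qquad
\sqrt{m+1}\,\|\widetilde\beta(m+1)-\widetilde\beta(m)\|_{\mathfrak H}\leq\delta.
\label{interp}
\end{equation}
By the first bound, it suffices to consider the operator
$B=\widetilde\beta\star\cdot$. By (\ref{herm}), the commutator $Bu-uB$ maps
$h_m$ to
\[
\sqrt{m+1}\,h_{m+1}\big(\widetilde\beta(m+1)-\widetilde\beta(m)\big)
+\sqrt m\,h_{m-1}\big(\widetilde\beta(m-1)-\widetilde\beta(m)\big).
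\]
It has therefore norm at most $2\delta$ on polynomials, which form a core for
multiplication by $u$. Differentiating $e^{-i\zeta u}Be^{i\zeta u}$ in $\zeta$,
we see that $Be^{i\zeta u}-e^{i\zeta u}B$ has norm at most $2\delta|\zeta|$.
Now write $\chi$ as a Fourier integral.
\end{proof}

\textit{Martingales --} The following criterion is standard (compare
\cite{La}).

\begin{lemma}
\label{L:mart}Let $M^l$ be continuous $L^2$-bounded martingales starting from
$0$, in a common filtration $(\mathcal G_\tau)_{\tau\geq0}$ such that $T$ is
$\mathcal G_\infty$-measurable. Suppose that $\E\langle M^l\rangle_\tau\to0$
for every finite $\tau$, and that $\langle M^l\rangle_\infty\to V<\infty$ in
probability. Then $M^l_\infty\to\sqrt VN$ stably, with $N$ independent of
$\mathcal G_\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal E^l$ be the process $\exp(i\zeta M^l+\zeta^2\langle
M^l\rangle/2)$, stopped when the bracket reaches a level $A$. These are
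uniformly bounded martingales, and $\mathcal E^l_\tau\to1$ in probability for
each finite $\tau$. Thus $\E[Y'\mathcal E_\infty^l]\to\E Y'$ for bounded
$\mathcal G_\tau$-measurable $Y'$ and, by density, for bounded
$\mathcal G_\infty$-measurable $Y'$. Take
$Y'=Ye^{-\zeta^2V/2}\mathbf 1_{V<A}$. On $\{V<A\}$, one has
$e^{-\zeta^2V/2}\mathcal E^l_\infty-e^{i\zeta M^l_\infty}\to0$ in probability.
Let $l\to\infty$, and then $A\to\infty$.
\end{proof}

\section{Uniform estimates for the $\widehat C_{\pi,m}$}

Let $\lambda=\lambda_\pi\geq1$. Omitting $\pi$ from the notation, define for
$m\geq0$
\[
\kappa_t(m)\triangleq[q_tr_t^m]_\pi\geq0,\qquad
e_m(t)\triangleq v_t^m\kappa_t(m)\frac{\theta(t)}t,\qquad
b(m)\triangleq\Big(\frac{\widehat C_{\pi,m+1}}{m+1}\Big)^{1/2}.
\]
Note that $\kappa_t(m)\lesssim[p_tr_t^m]_\pi\leq1$. By differentiating
$\rho_t^{m+1}$ in $t$, we obtain
\begin{equation}
\int_t^\infty e_m(s)ds=\frac{[\rho_t^{m+1}]_\pi}{m+1},\qquad
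\int_0^\infty e_m(s)ds=b(m)^2.  \label{em}
\end{equation}
The second integral is carried by scales of order
$t_m\triangleq\min\{\lambda^{-2},\omega^{-1}(\frac1{m+1})\}$.

\begin{proposition}
\label{P:conv}
\begin{enumerate}
\item One has $b(m)^2\asymp\theta(t_m)$. For $1\leq R\leq\lambda^2$,
\begin{equation}
\int_{Rt_m}^\infty e_m(t)dt\lesssim\frac{b(m)^2}R,\qquad
\int_0^{R\lambda^{-2}}(1+m\omega(t))v_t^m\theta(t)\frac{dt}t\lesssim_Rb(m)^2.
\label{tail}
\end{equation}
\item Let $k_t$ be the kernel whose eigenvalues are the absolute values of
those of $q_t-wp_t$. As $t\to0$ and $\lambda\to\infty$ in any manner,
$\sup_m[k_tr_t^m]_\pi\to0$ and $\osc\kappa_t\to0$.
\item As $\lambda\to\infty$, uniformly over $|\sqrt m-\sqrt{m'}|\leq1$, one has
$\int_0^\infty|e_m-e_{m'}|dt=o(b(m)^2)$, and in particular $b(m')/b(m)\to1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $t\leq1$, and fix an integer $a\geq n/2+2$. By the chain rule and Lemma
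\ref{L:cov},
\[
|\nabla_x^j\rho_t^m|\lesssim t^{-j/2}D^j(1+m\omega(t))^jv_t^m,\qquad
v_t^m\leq e^{-cm\omega(t)}.
\]
Moreover,
$v_t^m\kappa_t(m)\lesssim[p_t\rho_t^m]_\pi=\lambda^{-2a}[(-\Delta_x)^a(p_t\rho_t^m)]_\pi$.
Apply (\ref{schur}) and (\ref{heat}) to each of the last two expressions. Since
$t/t_m\leq(1+t\lambda^2)(1+m\omega(t))^{1/H_-}$ by (\ref{potter}), we get
\begin{equation}
v_t^m\kappa_t(m)\lesssim(1+t\lambda^2)^{-a}e^{-c'm\omega(t)}
\lesssim(1+t/t_m)^{-a}.  \label{up}
\end{equation}
Now $\int_0^t\theta(s)\frac{ds}s\asymp\theta(t)$, and
$\theta(t)\leq(t/t_m)^{n/2+1}\theta(t_m)$ for $t\geq t_m$. It follows that
$\int_0^1e_m\lesssim\theta(t_m)$ and $\int_{Rt_m}^1e_m\lesssim\theta(t_m)/R$.
As $\rho_1$ is smooth and $|\rho_1|\leq v_1<1$, (\ref{em}) gives
\[
\int_1^\infty e_m\lesssim\lambda^{-2a}(m+1)^{2a}v_1^m\lesssim t_m^a
\leq t_m\theta(t_m)\leq\theta(t_m)/R.
\]
For the lower bound, use $|1-\rho_t^m|\leq m(1-\rho_t)$ to write
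\[
v_t^m\kappa_t(m)\gtrsim[p_t\rho_t^m]_\pi\geq
e^{-t\lambda^2}-m\|p_t(1-\rho_t)\|_1\geq e^{-t\lambda^2}-Cm\omega(t).
\]
The last expression exceeds $1/2$ for $t\leq ct_m$, with $c$ small. Hence
$b(m)^2\asymp\theta(t_m)$, and the first bound in (\ref{tail}) holds. The
second follows from $(1+m\omega(t))v_t^m\lesssim_R(1+t/t_m)^{-a}$, which is
valid for $t\leq R\lambda^{-2}$ by the argument leading to (\ref{up}).

2. Fix $\varepsilon>0$. There is a positive definite kernel $\Pi$ of finite
rank such that $k_t\preceq\varepsilon p_t+\Pi$ for small $t$. Thus
$0\leq[k_tr_t^m]_\pi\leq\varepsilon+[\Pi r_t^m]_\pi$. Since $|\rho|<1$ off the
diagonal and $r_t\to\rho$ uniformly, there is $m_0$ such that
$\|\Pi r_t^m\|_1\leq\varepsilon$ for all $m\geq m_0$ and small $t$. For
$m<m_0$, the kernel $\Pi r_t^m$ converges uniformly to $\Pi\rho^m$, whose
eigenvalues tend to $0$. This proves the first claim. It implies that
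\[
|\kappa_t(m)-\kappa_t(m')|\leq w\|p_t(r_t^m-r_t^{m'})\|_1+o(1).
\]
For $0<r\leq1$, one has
\begin{equation}
|r^m-r^{m'}|\leq|\log r|^{1/2}\,|\sqrt m-\sqrt{m'}|.  \label{lip}
\end{equation}
Moreover, $r_t\to1$ uniformly on $\{d\leq R\sqrt t\}$, and the mass of $p_t$
outside this set is uniformly small for large $R$. Hence $\osc\kappa_t\to0$.

3. Here $t_m\asymp t_{m'}$. By Point 1, the range $t>R\max(t_m,t_{m'})$
contributes $\lesssim b(m)^2/R$. On the complementary range, $t\leq
R\lambda^{-2}\to0$, so that $v_t^m\kappa_t(m)-v_t^{m'}\kappa_t(m')\to0$
uniformly, by Point 2 and (\ref{lip}). The integral of $\theta(t)/t$ over that
range is $\lesssim_Rb(m)^2$. Let $\lambda\to\infty$, and then $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T:main}, Part A}

We may assume that each $F_l$ is a polynomial. Indeed, replacing $F_l$ by a
sufficiently long partial sum of its Hermite expansion changes $Z_\varphi(F)$
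by $o(1)$ in $L^2(\mathbb P)$, and $\Phi_{\pi,F}$ by $o(1)$ in $L^2(\gamma)$.

Take an orthonormal basis $\{\varphi_j\}$ of $L^2(X)$ with
$\varphi_j\in\mathcal H_{\pi(j)}$, and independent Brownian motions $B_j$. Set
\[
U_t\triangleq\sum_jB_j\big([\rho_t]_{\pi(j)}\big)\varphi_j,\qquad
\bU_t\triangleq U_t/\sqrt{v_t},\qquad\mathcal F_t\triangleq\sigma(U_s:s\geq t).
\]
The field $U_t$ has covariance $\rho_t$, and it has independent increments as
$t$ decreases from $\infty$ to $0$. We may assume that $T=U_0$. Since
$U_t=\E[T\mid\mathcal F_t]$, Doob's inequality shows that the probability of
\[
\Omega_K\triangleq\Big\{\sup_{0\leq t\leq1}\|\bU_t\|_\infty\leq K\Big\}
\]
tends to one as $K\to\infty$. For a kernel $k$ and functions $g,Q$ on $\R$, put
\begin{align*}
A_t(k,g)&\triangleq\iint k(x,y)\,g(\bU_t(x))\,g(\bU_t(y))\,
\varphi(x)\varphi(y)\,dx\,dy,\\
I(Q)&\triangleq\int Q(T(x))\varphi(x)^2dx.
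\end{align*}
Note that $\E A_t(k,g)=\sum g_m^2[kr_t^m]_\pi$ and
$\E|I(Q)|\leq\int|Q|d\gamma$. The central step is the following law of large
numbers at a single scale.

\begin{proposition}
\label{P:lln}Fix $K$. As $t\to0$ and $\lambda_\pi\to\infty$ in any manner,
\[
\E\Big[\mathbf 1_{\Omega_K}\Big|A_t(q_t,g)-I\big((\sqrt{\kappa_t}\star g)^2\big)\Big|\Big]
\leq o(1)\big(\|g\|^2+\omega(t)\|g'\|^2\big),
\]
uniformly over polynomials $g$ and harmonics $\varphi\in\mathcal H_\pi$.
\end{proposition}

\begin{proof}
We argue along an arbitrary sequence $(t,\pi,\varphi,g)$ with
$\|g\|^2+\omega(t)\|g'\|^2=1$. We may assume that $\varphi^2dx$ converges. Take
$\psi\in C_c^\infty(\R)$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-K,K]$, and
put $\tg=\psi g$. Then $\|\tg\|\leq1$, and
\begin{equation}
\int\tg^2du\lesssim1,\qquad
\sup\tg^2\leq2\int|\tg\,\tg'|du\lesssim\omega(t)^{-1/2}\leq t^{-H_+/2}.
\label{sup}
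\end{equation}
On $\Omega_K$, the difference to be estimated equals
$A_t(q_t,\tg)-I(\psi^2(\sqrt{\kappa_t}\star g)^2)$. We show that this tends to
$0$ in $L^1(\mathbb P)$.

\textit{Step 1: reductions.} By Proposition \ref{P:conv},
$\osc\sqrt{\kappa_t}\leq(\osc\kappa_t)^{1/2}\to0$. For
$\chi\in C_c^\infty(\R)$, Lemma \ref{L:comm} therefore gives
\[
\int\chi\psi^2(\sqrt{\kappa_t}\star g)^2d\gamma
=\big\langle\sqrt{\kappa_t}\star(\chi\tg),\sqrt{\kappa_t}\star\tg\big\rangle+o(1)
=\int\chi\,\tg\,(\kappa_t\star\tg)\,d\gamma+o(1).
\]
Thus $\psi^2(\sqrt{\kappa_t}\star g)^2-\tg\,(\kappa_t\star\tg)$ tends vaguely
to $0$. It is bounded in $L^1$ and supported in a fixed compact set. By Lemma
\ref{L:loc}, its image under $I$ tends to $0$ in $L^2(\mathbb P)$.

Next, put $\kappa_t^\circ(m)=[p_tr_t^m]_\pi$. Since
$-k_t\preceq q_t-wp_t\preceq k_t$, both $\E|A_t(q_t-wp_t,\tg)|$ and
$\sup_m|\kappa_t(m)-w\kappa^\circ_t(m)|$ are at most
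$\sup_m[k_tr_t^m]_\pi\to0$. It remains to prove that
\begin{equation}
A_t(p_t,\tg)-I\big(\tg\,(\kappa_t^\circ\star\tg)\big)\to0
\quad\text{in }L^1(\mathbb P).  \label{goal}
\end{equation}
With $r=r_t(x,y)$, define
\begin{gather*}
\Gamma_{xy}(u,z)=\tg(u)\,\tg\big(ru+\sqrt{1-r^2}\,z\big),\qquad
\overline\Gamma_{xy}(u)=\int\Gamma_{xy}(u,z)\gamma(dz),\\
Y_{xy}=\tg(\bU_t(x))\,\tg(\bU_t(y)),\qquad
\overline Y_{xy}=\overline\Gamma_{xy}(T(x)).
\end{gather*}
By Mehler's formula, $\overline\Gamma_{xy}=\tg\sum_mr^m\tg_mh_m$. Applying
(\ref{schur}) to the kernels $p_tr_t^m$, we see that the difference in
(\ref{goal}) equals
\[
\iint p_t(x,y)\varphi(x)\varphi(y)\,(Y_{xy}-\overline Y_{xy})\,dx\,dy.
\]
One has $\E|Y_{xy}|\leq1$, $\E|\overline Y_{xy}|\leq1$ and
$2|\varphi(x)\varphi(y)|\leq\varphi(x)^2+\varphi(y)^2$. By (\ref{heat}),
restricting the integral to $E_R=\{\sqrt t/R\leq d(x,y)\leq R\sqrt t\}$ causes
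an error in $L^1(\mathbb P)$ that is uniformly small for large $R$. Fix $R$.
The second moment of the restricted integral is at most
\begin{equation}
\iint\big|\E[(Y_{xy}-\overline Y_{xy})(Y_{x'y'}-\overline Y_{x'y'})]\big|\,
\mathfrak m(dx,dy)\,\mathfrak m(dx',dy'),  \label{second}
\end{equation}
where $\mathfrak m=\mathbf 1_{E_R}\,p_t(x,y)|\varphi(x)\varphi(y)|\,dx\,dy$.
Both marginals of $\mathfrak m$ are dominated by
$\overline\nu=\frac12(\varphi^2+e^{t\Delta}\varphi^2)dx$. This measure belongs
to $\mathcal P$, because $e^{t\Delta}$ is a Markov operator that commutes with
the $G$-invariant operator of integration over balls of a given radius.

\textit{Step 2: nearby points.} Let each of $W,W'$ be either $\bU_t$ or $T$.
Let $Q,Q'$ have $L^1(du)$ norms $\lesssim1$ and suprema
$\lesssim t^{-H_+/2}$. Then, for $z,z'\in X$,
\begin{equation}
\E|Q(W(z))\,Q'(W'(z'))|\lesssim d(z,z')^{-H_+}.  \label{near}
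\end{equation}
Indeed, the correlation of $W(z)$ and $W'(z')$ is $r_t$, $\sqrt{v_t}\,r_t$ or
$\rho$. If $d(z,z')\geq R_0\sqrt t$, we bound their joint density by Point 2 of
Lemma \ref{L:cov}. Otherwise, we bound $Q'$ by its supremum.

By (\ref{sup}), we may take for $Q$ and $Q'$ any of the functions $\tg^2$ and
$\overline\Gamma_{xy}$. Also,
$2|Y_{xy}|\leq\tg(\bU_t(x))^2+\tg(\bU_t(y))^2$. Hence, as soon as
$2R\sqrt t<\eta$, the part of (\ref{second}) where $d(x,x')<\eta$ is
\[
\lesssim\iint_{d(z,z')<2\eta}d(z,z')^{-H_+}\,\overline\nu(dz)\,\overline\nu(dz')
\lesssim\eta^{1-H_+}.
\]

\textit{Step 3: distant points.} Fix $\eta$. The following estimates are
uniform over $(x,y),(x',y')\in E_R$ with $d(x,x')\geq\eta$. With $r=r_t(x,y)$,
the variable
\[
\zeta_{xy}=\frac{\bU_t(y)-r\bU_t(x)}{\sqrt{1-r^2}}
\]
is standard Gaussian, and $Y_{xy}=\Gamma_{xy}(\bU_t(x),\zeta_{xy})$. Since
$1-r^2\asymp_R\omega(t)$ and $r\to1$, it differs from
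$(\bU_t(y)-\bU_t(x))/\sqrt{1-r^2}$ by $o(1)$ in $L^2(\mathbb P)$. Its
covariance with any value of $\bU_t$ or of $T$ is therefore at most
$C_R\sqrt{t/\omega(t)}\sup|\nabla_x\rho_t|+o(1)$ in absolute value. Similarly,
\[
|\E[\zeta_{xy}\zeta_{x'y'}]|\leq C_R\frac t{\omega(t)}
\sup_{d\geq\eta/2}|\nabla_x\nabla_y\rho_t|+o(1).
\]
All these quantities tend to $0$, by Point 3 of Lemma \ref{L:cov}. The
covariance matrix of $(W(x),W'(x'))$ differs by $o(1)$ from that of
$(T(x),T(x'))$, which is uniformly non-degenerate. Consequently, for $u,u'$ in
the support of $\psi$, the density of $(W(x),W'(x'),\zeta_{xy},\zeta_{x'y'})$
at $(u,u',z,z')$ is
\[
\gamma_{x,x'}(u,u')\gamma(z)\gamma(z')+o(1)\,e^{-(z^2+z'^2)/3}.
\]
By (\ref{sup}) and the Cauchy--Schwarz inequality,
$\int|\Gamma_{xy}(u,z)|du\lesssim1$ for every $z$, and likewise for
$\overline\Gamma_{xy}$. Thus each of the four expectations obtained by
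expanding the product in (\ref{second}) equals
\[
\iint\overline\Gamma_{xy}(u)\,\overline\Gamma_{x'y'}(u')\,
\gamma_{x,x'}(u,u')\,du\,du'+o(1).
\]
The main terms cancel. The upper limit of (\ref{second}) is therefore
$\lesssim\eta^{1-H_+}$. Letting $\eta\to0$, and then $R\to\infty$, we obtain
(\ref{goal}).
\end{proof}

We now sum over the scales. Write $\Phi=\Phi_{\pi,F}=\sum_{m\geq0}y_mh_m$, so
that $y_m=f_{m+1}\sqrt{m+1}\,b(m)/\sigma_\pi(F)$ and $\sum y_m^2=1$. In the
time $\tau=1/t$,
\[
M_\tau=\E[Z_\varphi(F)\mid\mathcal F_t]
=\frac1{\sigma_\pi(F)}\sum_{m\geq1}f_mv_t^{m/2}\int_Xh_m(\bU_t(x))\varphi(x)dx
\]
is a continuous martingale, going from $0$ to $Z_\varphi(F)$. By It\^o's
formula and (\ref{herm}),
\[
\langle M\rangle_\tau=\int_{1/\tau}^\infty A_t(q_t,g_t)\,\theta(t)\frac{dt}t,
\qquad g_t\triangleq\sum_m\frac{y_mv_t^{m/2}}{b(m)}h_m,
\]
and the integrand is non-negative. Put
\[
\Psi_t\triangleq\Big(\frac{\theta(t)}t\Big)^{1/2}\sqrt{\kappa_t}\star g_t
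=\sum_my_m\frac{\sqrt{e_m(t)}}{b(m)}h_m.
\]
Both $A_t(q_t,g_t)\theta(t)/t$ and $I(\Psi_t^2)$ have mean $\|\Psi_t\|^2$. By
(\ref{tail}), for $1\leq R\leq\lambda^2$,
\begin{equation}
\int_{R\lambda^{-2}}^\infty\|\Psi_t\|^2dt\lesssim\frac1R,\qquad
\int_0^{R\lambda^{-2}}\big(\|g_t\|^2+\omega(t)\|g_t'\|^2\big)\theta(t)\frac{dt}t
\lesssim_R1.  \label{sum}
\end{equation}
The first bound shows that $\E\langle M\rangle_\tau\to0$ for each finite
$\tau$. Now apply Proposition \ref{P:lln} for $t\leq R\lambda^{-2}$, use
(\ref{sum}), and let successively $\lambda$, $R$ and $K$ tend to infinity. This
gives
\begin{equation}
\langle M\rangle_\infty-I(Q)\to0\ \text{ in probability},\qquad
Q(u)\triangleq\int_0^\infty\Psi_t(u)^2dt.  \label{bracket}
\end{equation}

To identify the limit of $Q$, consider the vectors $\beta(m)=\sqrt{e_m}/b(m)$
of $\mathfrak H=L^2(0,\infty)$. They have unit norm by (\ref{em}), so that
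$\beta\star\cdot$ is an isometry. Moreover, $\Psi=\beta\star\Phi$, whence
$\int Q\,d\gamma=1$. Since
\[
\|\beta(m)-\beta(m')\|_{\mathfrak H}^2\leq
\int_0^\infty\Big|\frac{e_m}{b(m)^2}-\frac{e_{m'}}{b(m')^2}\Big|dt
\leq\frac2{b(m)^2}\int_0^\infty|e_m-e_{m'}|dt,
\]
Proposition \ref{P:conv} gives $\osc\beta\to0$. By Lemma \ref{L:comm}, for
$\chi\in C_c^\infty(\R)$,
\[
\int\chi Q\,d\gamma=\langle\chi\,(\beta\star\Phi),\beta\star\Phi\rangle
=\langle\beta\star(\chi\Phi),\beta\star\Phi\rangle+o(1)
=\int\chi\Phi^2d\gamma+o(1).
\]
Hence $Q\,du\to\mu$ vaguely. By (\ref{bracket}) and Lemma \ref{L:loc},
$\langle M\rangle_\infty\to L(\mu,\nu)$ in probability, and Lemma \ref{L:mart}
yields Part A. $\ \blacksquare$

\section{Ergodicity and joint convergence}

\begin{proof}[Proof of Theorem \ref{T:main}, Part B]
It suffices to argue along subsequences such that $\sum_l1/d_{\pi_l}<\infty$.
Let $\{\varphi_j\}$ be an orthonormal basis of $\mathcal H_\pi$, and put
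$\Xi=d_\pi^{-1/2}\sum_jN_j\varphi_j$, where the $N_j$ are i.i.d. standard
Gaussian variables independent of $T$. By invariance,
$\sum_j\varphi_j^2\equiv d_\pi$. For $\chi\in C(X)$, the variable
$\int\chi\,\Xi^2dx$ has therefore mean $\int\chi\,dx$, and its variance is
\[
\frac2{d_\pi^2}\sum_{j,j'}\Big(\int\chi\varphi_j\varphi_{j'}dx\Big)^2
\leq\frac{2\|\chi\|_\infty^2}{d_\pi}.
\]
Thus $\Xi^2dx\to dx$ weakly, almost surely. Write $L=L(\mu,dx)$ and
$S=S_\pi(F)$. Given $T$, the variable $\widetilde a_\Xi(F)/\sigma_\pi(F)$ is
exactly $\mathcal N(0,S)$. On the other hand, given $\Xi$, we may apply Part A
to the harmonic $\Xi/\|\Xi\|_{L^2(X)}$. By dominated convergence,
\[
\E\big[Ye^{-\zeta^2S/2}\big]
=\E\big[Ye^{i\zeta\widetilde a_\Xi(F)/\sigma_\pi(F)}\big]
\to\E\big[Ye^{-\zeta^2L/2}\big]
\]
for every bounded $\sigma(T)$-measurable $Y$. The choices $(Y,\zeta^2)=(1,4)$
and $(e^{-L},2)$ give $\E[(e^{-S}-e^{-L})^2]\to0$.
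\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iff}]
Condition 3 means that Lebesgue measure is the only vague limit point of
$\Phi_{\pi,F}^2du$. Suppose that it holds. Since $L(du,\nu)=1$ for all
$\nu\in\mathcal P$, Part A of Theorem \ref{T:main}, applied along subsequences,
gives $Z_\varphi(F)\to N$ stably for every sequence of harmonics. A linear
combination of $\varphi^1,\dots,\varphi^p$ is a multiple of a harmonic, so that
Condition 2 follows from the Cram\'er--Wold device. Condition 2 implies
Condition 1.

Assume Condition 1, and let $\mu$ be a limit point. Along a further
subsequence, $\varphi^2dx\to\nu$, and then
$\E e^{-\zeta^2L(\mu,\nu)/2}=e^{-\zeta^2/2}$ for all $\zeta$. Hence
$L(\mu,\nu)=1$ a.s., and $\mu=du$ by Lemma \ref{L:loc}. This is Condition 3.
The equivalence of Conditions 3 and 4 follows in the same way from Part B.
\end{proof}

\section{Explicit classes of transformations}

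Define
\[
D_\pi F\triangleq\sum_{m\geq0}b(m)\sqrt{m+1}\,f_{m+1}h_m
=\sigma_\pi(F)\,\Phi_{\pi,F}.
\]
This is a linear contraction of $L^2(\gamma)$, because
$\widehat C_{\pi,m}\leq1$. One has $b(0)^2=C_\pi$. By Proposition \ref{P:conv},
\begin{equation}
\sup_mb(m)\lesssim b(0),\qquad b(m)/b(0)\to1\ \text{ for each fixed }m.
\label{b}
\end{equation}

\begin{proof}[Proof of Corollary \ref{C:ex}]
1. The numbers $\sqrt{m+1}f_{m+1}$ are the Hermite coefficients of $F'$. By
(\ref{b}) and dominated convergence, $D_\pi F/b(0)\to F'$ in $L^2(\gamma)$.

2. First let $F=\mathbf 1_{(u_0,\infty)}$, for which
$\sqrt{m+1}f_{m+1}=\gamma(u_0)h_m(u_0)$. Interpolate $b$ as in the proof of
Lemma \ref{L:comm}. By Point 3 of Proposition \ref{P:conv}, the resulting
sequence $\widetilde b$ satisfies (\ref{interp}) with $\delta$ replaced by
$o(b(m))$, uniformly in $m$. Put $P=\sum_m\widetilde b(m)h_m(u_0)h_m$. By
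(\ref{herm}), the $m$th Hermite coefficient of $(u-u_0)P$ is
\[
\sqrt m\,\big(\widetilde b(m-1)-\widetilde b(m)\big)h_{m-1}(u_0)
+\sqrt{m+1}\,\big(\widetilde b(m+1)-\widetilde b(m)\big)h_{m+1}(u_0).
\]
Thus $\|(u-u_0)P\|=o(\|P\|)$. Since $\Phi_{\pi,F}-P/\|P\|\to0$ in
$L^2(\gamma)$, the probability measures $\Phi_{\pi,F}^2d\gamma$ converge weakly
to $\delta_{u_0}$.

The classical asymptotics of Hermite polynomials \cite[Section 8.22]{Sz} give
$h_m(u_0)^2+h_{m+1}(u_0)^2\sim2c_0m^{-1/2}/\gamma(u_0)$, with an absolute
constant $c_0>0$. Let $\Sigma_\pi=c_0\sum_{m\geq1}b(m)^2m^{-1/2}$. By
(\ref{b}), $\Sigma_\pi/b(0)^2\to\infty$, so that any fixed number of terms is
negligible. Since $b(m+1)/b(m)\to1$ uniformly, we obtain
\begin{equation}
\sigma_\pi^2(\mathbf 1_{(u_0,\infty)})
=\gamma(u_0)^2\sum_mb(m)^2h_m(u_0)^2\sim\gamma(u_0)\,\Sigma_\pi.  \label{varind}
\end{equation}
In the general case, $\|D_\pi F_0\|^2\lesssim b(0)^2=o(\Sigma_\pi)$. The
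profiles of distinct jumps concentrate at distinct points, so that their
products tend to $0$ in $L^1(\gamma)$. Hence
$\Sigma_\pi^{-1}(D_\pi F)^2d\gamma\to\sum_jJ_j^2\gamma(u_j)\delta_{u_j}$
weakly, which gives the claim.

3. Write $F=\sum_{k\neq0}a_ke^{i\xi_ku}$, with $\xi_{-k}=-\xi_k$. Put
$m_k=\lfloor\xi_k^2\rfloor$, $z_k=i\xi_ka_kb(m_k)$ and $s^2=\sum|z_k|^2$. Note
that $|z_k|\leq|a_k|$. The $m$th Hermite coefficient of $e^{i\xi_ku}$ has
squared modulus $P_k(m)=e^{-\xi_k^2}\xi_k^{2m}/m!$. Let
$\Delta_{km}=|\sqrt m-|\xi_k||$. By iterating Point 3 of Proposition
\ref{P:conv} through the perfect squares,
$|b(m)/b(m_k)-1|\leq o(1)e^{\Delta_{km}}$, uniformly in $k$ and $m$. By the
Cauchy--Schwarz inequality,
\begin{align*}
\Big\|D_\pi F-\sum_kz_ke^{i\xi_ku}\Big\|^2
&\leq o(1)\sum_m\Big(\sum_k|z_k|e^{\Delta_{km}}P_k(m)^{1/2}\Big)^2\\
&\leq o(1)\,\sup_m\sum_ke^{-\Delta_{km}}\,\sum_k|z_k|^2\sum_me^{3\Delta_{km}}P_k(m).
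\end{align*}
The supremum is finite, because the $\xi_k$ are separated. The last sum over
$m$ is bounded in $k$: indeed $\Delta_{km}\leq|m-\xi_k^2|/|\xi_k|$, and
standardized Poisson variables of parameter at least one have bounded
exponential moments. The error is therefore $o(s^2)$.

By (\ref{b}), $s/b(0)\to\infty$, so that $(z_k/s)_k\to0$ weakly in $\ell^2$.
Let $\chi$ be a Schwartz function. The Hermitian matrix with entries
$\mathbf 1_{k\neq k'}\int\chi(u)e^{i(\xi_k-\xi_{k'})u}du$ has absolute row sums
tending to $0$, by the gap condition. It is thus compact, and
\[
s^{-2}\int\chi(u)\Big|\sum_kz_ke^{i\xi_ku}\Big|^2du\to\int\chi(u)du.
\]
The choice $\chi=\gamma$ gives $\sigma_\pi(F)\sim s$. Taking
$\chi\in C_c^\infty(\R)$ then gives (\ref{crit}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:gen}]
The measures in the statement form a compact metrizable space for the vague
topology. Let $O$ be a non-empty open subset, and $\Lambda$ an integer. The set
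of those non-constant $F$ such that $\Phi_{\pi,F}^2du\in O$ for some $\pi$ with
$\lambda_\pi>\Lambda$ is open. By Baire's theorem, it suffices to show that it
is dense.

The set $O$ contains a measure $\chi^2du$ with $\chi\in C_c^\infty(\R)$ and
$\|\chi\|=1$, since missing mass can be placed far away. As $\xi\to\infty$, the
function $\sqrt2\chi(u)\cos(\xi u)$ tends weakly to $0$ in $L^2(\gamma)$, and
its square tends vaguely to $\chi^2$. Hence there are polynomials $\Phi_j$ of
unit norm, orthogonal to $h_0,\dots,h_j$, such that $\Phi_j^2du\to\chi^2du$.
The centered primitive $P_j$ of $\Phi_j$ has norm at most $j^{-1/2}$. Given any
polynomial $F_0$, put $F_j=F_0+j^{1/4}P_j$. Then $F_j\to F_0$ and
$F_j'/\|F_j'\|-\Phi_j\to0$ in $L^2(\gamma)$. By Point 1 of Corollary
\ref{C:ex}, $F_j$ belongs to our set for all large $j$.
\end{proof}

\section{The torus and the sphere}

\textbf{Example 1} (\textit{The $n$-dimensional torus}) -- For
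$k\in\mathbb Z^n\setminus\{0\}$, let
$\widetilde a_k(F)=\int F(T(x))e^{-ik\cdot x}dx$. The harmonics
$\varphi=\sqrt2\cos(k\cdot x+\tau)$ satisfy $\varphi^2dx\to dx$ as
$|k|\to\infty$, for every $\tau$. If $\Phi_{k,F}^2du\to\mu$, Theorem
\ref{T:main} and the Cram\'er--Wold device give
\begin{equation}
\E\big[|\widetilde a_k(F)|^2\big]^{-1/2}\,\widetilde a_k(F)\longrightarrow
\sqrt{L(\mu,dx)}\,(N_1+iN_2)\quad\text{stably},  \label{torus}
\end{equation}
where $N_1,N_2\sim\mathcal N(0,1/2)$ are independent of each other and of $T$.
Thus (\ref{crit}) is necessary and sufficient for the complex CLT considered in
\cite{MP08}.

\bigskip

\textbf{Remark --} For $F(u)=|u|$, the roles of algebraic and exponential decay
are the opposite of those found in \cite{MP08} for Hermite polynomials. Under
Assumption I the CLT holds, by Corollary \ref{C:ex}. Suppose instead that $T$
is continuous, that all $C_k$ are positive, and that $h_2(T)$ satisfies the
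CLT, as it does under exponential decay. By \cite[Corollary 3]{MP08},
$\sup_jC_jC_{k-j}=o(\widehat C_{k,2})$. Since $f_2\neq0$, this gives
$C_k=o(\sigma_k^2(F))$. The event $\{\min T>0\}$ has positive probability, and
on it $\widetilde a_k(F)$ is the $k$th Fourier coefficient of $T$. Every limit
law of $\widetilde a_k(F)/\sigma_k(F)$ has therefore an atom at $0$.

\bigskip

\textbf{Example 2} (\textit{Excursion sets on the sphere}) -- Let $X=S^2$, and
let $0<C_l\sim cl^{-2-2H}$ with $0<H<1$. Here $d_l=2l+1$, so that all four
conditions of Theorem \ref{T:iff} are equivalent. The normalized $l$th
frequency component of $F(T)$ at a point $x$ is $Z_\varphi(F)$, with $\varphi$
the zonal harmonic of pole $x$. Condition 2 therefore covers the
finite-dimensional distributions considered in Problem (P-III) of \cite{MP10}.

Take $F=\mathbf 1_{(u,\infty)}$. By (\ref{varind}) and Proposition
\ref{P:conv}, $\sigma_l^2(F)\asymp_ul^{-2-H}$. Moreover,
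\[
S_l(F)\to\frac{L(\delta_u,dx)}{\gamma(u)}\ \text{ in probability},\qquad
Z_\varphi(F)\to\Big(\frac{L(\delta_u,\nu)}{\gamma(u)}\Big)^{1/2}N\ \text{ stably}.
\]
For the zonal harmonics, $\nu$ is uniform in colatitude and longitude. For the
real sectoral harmonics, $\nu$ is uniform on the equator. The description of
the limit thus depends on the harmonic, although the validity of the CLT never
does.

\bigskip

\textbf{Example 3} (\textit{Differentiable fields on the circle}) -- We make no
claim for $\alpha\geq n+2$, and mixed normality can indeed fail there. Let
$n=1$, $C_k\asymp(1+|k|)^{-\alpha}$ with $\alpha>3$, and
$F=\mathbf 1_{(0,\infty)}$. Then $T$ is of class $C^1$, and
\[
4\sum_{k\neq0}\sigma_k^2(F)\sin^2(kx/2)=\mathbb P[T(0)T(x)<0]=O(|x|).
\]
Hence $k\sigma_k(F)$ is bounded along some sequence $k\to\infty$. The event $E$
that $T$ has exactly two zeros, both simple, has positive probability. On $E$,
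$k|\widetilde a_k(F)|$ is a fixed positive multiple of $|\sin(k\Lambda/2)|$,
where $\Lambda$ is the length of $\{T>0\}$. Given $T-a_0$, this length is a
$C^1$ function of $a_0=\int T\,dx$ with positive derivative. So $\Lambda$ has a
density on $E$, and the phase $k\Lambda/2$ becomes uniformly distributed. Along
the above sequence, conditionally on $E$, every limit law of
$|\widetilde a_k(F)|/\sigma_k(F)$ is therefore that of a bounded and non-zero
variable. No stable limit of the form $\sqrt V(N_1+iN_2)$ has this property.

\end{document}
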